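\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\bfG{\mathbf G}
\newcommand\bfM{\mathbf M}
\newcommand\sfk{\mathsf k}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\FF{\mathbb F}
\newcommand\OO{\mathbb O}
\newcommand\fg{\mathfrak g}
\newcommand\cN{\mathcal N}
\newcommand\cW{\mathcal W}
\newcommand\cM{\mathcal M}
\newcommand\cC{\mathcal C}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\AZ{\mathsf{AZ}}
\newcommand\CUWF{\underline{\mathrm{WF}}}
\newcommand\GWF{{}^{\bar{\mathsf k}}\mathrm{WF}}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Ind{Ind}
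\DeclareMathOperator\Res{Res}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Irr{Irr}
\DeclareMathOperator\IC{IC}
\DeclareMathOperator\pr{pr}

\title[Wavefront sets and unramified Arthur packets]{Wavefront sets and unramified Arthur packets for reductive $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bfG$ be an inner form of a split reductive group over a $p$-adic field, with $p$ large. We prove that the canonical unramified wavefront set of any irreducible representation with unipotent cuspidal support is a single class, and that its Sommers dual is the nilpotent orbit in the parameter of the Aubert--Zelevinsky dual. This was conjectured by Okada and was known for real infinitesimal character. As a result, every unramified anti-tempered Arthur packet is characterized by an infinitesimal character and a wavefront bound. We also deduce Jiang's conjecture for all unramified microlocal Arthur packets of split simple adjoint groups.
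\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a $p$-adic field $\sfk$ with residue field $\FF_q$, and an inner form $\bfG$ of a split connected reductive group over $\sfk$. Write $G^\vee$ for the complex dual group and $W'_\sfk=W_\sfk\ltimes\CC$ for the Weil--Deligne group. As in \cite{CMO3}, $p$ is assumed to be sufficiently large. An irreducible representation with unipotent cuspidal support will be called \emph{unipotent}. Such a representation $Y=X(s,n,\rho)$ is labelled by its infinitesimal character $s\in G^\vee$, a nilpotent $n\in\fg^\vee$ with $\Ad(s)n=qn$, and a representation $\rho$ of a component group. We put $\OO^\vee_Y=G^\vee n$ and denote the Aubert--Zelevinsky involution by $\AZ$.

\begin{definition}
An Arthur parameter $\psi:W'_\sfk\times\mathrm{SL}(2,\CC)\to G^\vee$ is \emph{unramified} if it is trivial on inertia, and \emph{anti-tempered} if it is trivial on $\CC\subset W'_\sfk$.
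\end{definition}

The restriction of $\psi$ to $\mathrm{SL}(2,\CC)$ gives a triple $(e^\vee,f^\vee,h^\vee)$ and an orbit $\OO^\vee_\psi=G^\vee e^\vee$. An unramified anti-tempered parameter amounts to such a triple together with a compact semisimple element $s_0$ centralizing it. Its packet is the dual of a tempered $L$-packet.

\begin{definition}
For $\psi$ unramified and anti-tempered, $\Pi^{\mathsf{Art}}_\psi(\bfG(\sfk))$ consists of the unipotent representations $X$ of infinitesimal character $s_0q^{h^\vee/2}$ for which $\AZ(X)$ is tempered.
\end{definition}

Ciubotaru, Mason-Brown and Okada \cite{CMO3} characterized these packets when $s_0=1$, using Okada's canonical unramified wavefront set $\CUWF(X)$. This invariant refines the geometric wavefront set $\GWF(X)$. We remove the condition on $s_0$. Below, $d$, $d_S$ and $D$ are the duality maps of Spaltenstein, Sommers and Achar.

\begin{theorem}\label{thm:packet}
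Let $\psi$ be any unramified anti-tempered Arthur parameter. A unipotent representation $X$ belongs to $\Pi^{\mathsf{Art}}_\psi(\bfG(\sfk))$ if and only if
\begin{itemize}
\item[(i)] $X$ has infinitesimal character $s_0q^{h^\vee/2}$, and
\item[(ii)] $\CUWF(X)\le D(\OO^\vee_\psi,1)$.
\end{itemize}
\end{theorem}

The proof in \cite{CMO3} rests on the formula $\CUWF(X)=D(\OO^\vee_{\AZ(X)},1)$, proved in \cite{CMO1,CMO2} for real infinitesimal character. That formula is false in general, and Okada conjectured a substitute \cite[\S1.4]{CMO2}. His conjecture is part (1) of the next theorem.

\begin{theorem}\label{thm:wf}
Let $Y$ be any unipotent representation of $\bfG(\sfk)$ and let $X=\AZ(Y)$.
\begin{enumerate}
\item $\CUWF(X)$ is a singleton, and $d_S(\CUWF(X))=\OO^\vee_Y$.
\item $\CUWF(X)\le D(\OO^\vee_Y,1)$. In particular $\GWF(X)$ is a single orbit, and $\GWF(X)\le d(\OO^\vee_Y)$.
\item If $\bfG$ is split and almost simple, then equality holds in \textup{(2)} unless $(\bfG,\OO^\vee_Y,\GWF(X))$ is one of
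\begin{gather*}
(E_7,\ A_3+A_2+A_1,\ A_4+A_1),\qquad (E_8,\ D_5+A_2,\ A_4+2A_1),\\
(E_8,\ A_3+A_2+A_1,\ E_6(a_1)+A_1).
\end{gather*}
\item If $\bfG$ is split, every unipotent $L$-packet has a member $Y$ for which equality holds in \textup{(2)}.
\end{enumerate}
\end{theorem}

Part (2) contains the unipotent case of the upper bound conjecture of Ciubotaru--Kim \cite{CK} and Hazeltine--Liu--Lo--Shahidi \cite{HLLS}. Together with a theorem of Antor and Okada \cite{AO}, parts (2) and (4) give Jiang's conjecture for unramified microlocal packets (Corollary \ref{cor:jiang}).

Outside real infinitesimal character, the closest earlier results are as follows. Waldspurger \cite{Wa} computed $\GWF$ for the anti-tempered unipotent representations of $\mathrm{SO}(2n+1)$. The geometric upper bound is proved in \cite{CK} for $G_2$ and for depth-zero supercuspidal representations of classical groups. Atobe and Ciubotaru \cite{AC} obtain it by endoscopy for split classical groups, in part under an additional hypothesis. An upper bound cannot show that a representation satisfying (i) and (ii) lies in the packet; this needs the equality in Theorem \ref{thm:wf}(1). In another direction, the weak packets of \cite{CMO3} are treated in \cite{CO}.

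The main new step is Theorem \ref{thm:leading}, which recovers $\dim\OO^\vee_Y$ from the restrictions of $X$ to parahoric subgroups. Its proof is case-free. It combines the Plancherel formula with an action of an affine Weyl group on the cohomology of a space of nilpotent Higgs bundles on $\mathbb P^1$. To pass from dimensions to orbits we argue by type, using symbols for classical groups and the published tables of nilpotent orbits for exceptional groups.

\section{Preliminaries}

\subsection{Duality for nilpotent orbits}
Let $\cN_o$ and $\cN_o^\vee$ be the sets of geometric nilpotent orbits of $\bfG$ and $G^\vee$. For $\OO^\vee\in\cN^\vee_o$, let $a(\OO^\vee)$ be half its codimension in the nilpotent cone. Let $\cN_{o,\bar c}$ be the set of pairs $\xi=(\OO,C)$, where $C$ is a conjugacy class in Lusztig's quotient $\bar A(\OO)$. A pair $\xi$ is determined by $\pr_1\xi=\OO$ and $d_S\xi\in\cN_o^\vee$. By definition, $\xi\le\xi'$ means that $\pr_1\xi\le\pr_1\xi'$ and $d_S\xi\ge d_S\xi'$.

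We use the following facts from \cite{So2,Ac}, which hold for both $\bfG$ and $G^\vee$. The map $D$ reverses order and $\pr_1D=d_S$. One has $d_S(\OO,1)=d(\OO)$ and $(\OO,1)\le(\OO,C)$. Finally $\xi\le D^2\xi$, with equality if $\xi=(\OO,1)$.

\begin{lemma}\label{lem:achar}
$\xi\le D(\OO^\vee,1)$ if and only if $d_S\xi\ge\OO^\vee$.
\end{lemma}
\begin{proof}
Necessity follows from $d_SD(\OO^\vee,1)=\OO^\vee$. If $d_S\xi\ge\OO^\vee$, then $D\xi\ge(d_S\xi,1)\ge(\OO^\vee,1)$, so $\xi\le D^2\xi\le D(\OO^\vee,1)$.
\end{proof}

We call $\xi$ \emph{deficient} if $\xi\ne D(d_S\xi,1)$, or equivalently if $\pr_1\xi\neq d(d_S\xi)$.

\subsection{Wavefront sets}
For a point or facet $x$ of the building, let $P_x$ be the parahoric subgroup, $U_x$ its pro-unipotent radical and $L_x$ its reductive quotient. A geometric nilpotent orbit $v$ of $L_x$ has a lift $\cL(x,v)\in\cN_{o,\bar c}$, which is strictly increasing in $v$ \cite{Ok}. If $L_x$ is viewed as a pseudo-Levi subgroup, then $\pr_1\cL(x,v)$ is the saturation of $v$, and the Springer representation of $d_S\cL(x,v)$ is the truncated induction of that of $d(v)$. For the split form, every $\xi$ is the lift of a distinguished, hence special, orbit.

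A \emph{type} of a unipotent representation $X$ is a pair $(x,\sigma)$, where $\sigma$ is an irreducible constituent of the $L_x(\FF_q)$-module $X^{U_x}$. Then $\sigma$ is unipotent. Let $v(\sigma)$ be its Kawanaka wavefront set. This is the largest geometric orbit containing a rational point $e$ whose generalized Gelfand--Graev character $\Gamma_e$ contains $\sigma$, and it is special \cite{Lu92,AA}. Put
\[
\xi(\sigma)=\cL(x,v(\sigma)),\qquad j(\sigma)=d_S\,\xi(\sigma).
\]
Let $a(\sigma)$ be the order of vanishing at $q=0$ of the degree polynomial of $\sigma$. Then $a(\sigma)=a(j(\sigma))$. We use the description of the wavefront sets given in \cite{Ok} and \cite[\S2]{CMO2}:
\begin{equation}\label{eq:wfdef}
\CUWF(X)=\max\{\xi(\sigma)\},\qquad \GWF(X)=\max\{\pr_1\xi(\sigma)\},
\end{equation}
where $(x,\sigma)$ runs over the types of $X$. Under parabolic induction $i_\bfM$ from a Levi subgroup $\bfM$, geometric wavefront sets change by induction of orbits \cite[II.1]{MW}.

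\subsection{Unipotent representations}\label{subsec:llc}
We use the correspondence of \cite{Lu95,Sol}. It is compatible with products and isogenies, and so is \eqref{eq:wfdef}. In proving Theorem \ref{thm:wf} we may therefore take $\bfG$ almost simple, of any convenient isogeny type. We need three standard properties.
\begin{itemize}
\item[(L1)] If the parameter of $Y$ factors through a Levi subgroup $M^\vee$, then $Y$ is a subquotient of some $i_\bfM(Y_M)$, where $Y_M$ has that parameter. If $Y$ is not square integrable modulo the center, $\bfM$ can be taken proper.
\item[(L2)] If $Y_M$ is tempered, all summands of $i_\bfM(Y_M)$ have orbit $G^\vee\OO^\vee_{Y_M}$.
\item[(L3)] The composition factors of a standard module other than its Langlands quotient $Y$ have orbits of dimension greater than $\dim\OO^\vee_Y$.
\end{itemize}
Recall also that $\AZ$ commutes with $i_\bfM$ in the Grothendieck group and induces Alvis--Curtis duality on types. The types of $i_\bfM(Y_M)$ do not change when $Y_M$ is twisted by an unramified character.

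\subsection{Deformation to $q=1$}\label{subsec:hecke}
Let $\bfG$ be simple and adjoint, so that $G^\vee$ is simply connected. The material here is from \cite[\S\S1,5,6]{Lu95} and \cite{Lu02}; see also \cite[\S\S3,4]{CMO2}.

Let $I$ be the affine Dynkin diagram of $G^\vee$. A subset $S\subsetneq I$ labels a facet of the fundamental alcove in $X_*(T^\vee)\otimes\RR$. Let $G_S^\vee$ be the centralizer of $\exp(2\pi iy)$ for $y$ in this facet. A unipotent Bernstein block of $\bfG(\sfk)$ corresponds to a subset $S_0$ and a cuspidal perverse sheaf $\cC$ on the nilpotent cone of $G^\vee_{S_0}$. For $S_0\subset S\subsetneq I$, the generalized Springer correspondence \cite{LuIC} gives
\[
\Ind_{S_0}^S\cC=\bigoplus_{\tau\in\Irr W_S^*}\tau\otimes\IC_\tau ,
\]
where $W^*_S$ is the relative Weyl group. These actions are compatible with induction in stages. Let $\OO^\vee(\tau)$ be the $G^\vee$-saturation of the open orbit in the support of $\IC_\tau$.

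The $W_S^*$ are the finite standard parabolic subgroups of an affine Coxeter group $W^*$, which acts on the affine span of the facet $S_0$. Taking a suitable special point as origin, write $W^*=W_0\ltimes\Lambda^*$. Put $\Lambda=\Hom(\Lambda^*,\mathbb Z)$ and $\cW=W_0\ltimes\Lambda$. For $y$ in the facet $S$, the stabilizer in $W_0$ of the character $e^{2\pi iy}$ of $\Lambda$ is identified with $W^*_S$. The irreducible unitary representations of $\cW$ are
\[
V(y,\tau)=\Ind_{W_S^*\ltimes\Lambda}^{\cW}(\tau\otimes e^{2\pi iy}).
\]

The block is the module category of an affine Hecke algebra deforming $\CC[\cW]$. For $Y$ tempered in the block, let $Y^\flat$ be the specialization of its module at $q=1$, twisted by the sign character of $W_0$. For $x\in\Lambda\otimes\RR$, let $\cW_x$ be its stabilizer and $\cW_x^\circ$ the reflection subgroup of $\cW_x$.
\begin{itemize}
\item[(H1)] The types in the block are labelled by pairs $(x,\sigma)$ with $\sigma\in\Irr\cW_x^\circ$. The multiplicity of $(x,\sigma)$ in $\AZ(Y)$ is that of $\sigma$ in $Y^\flat$.
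\item[(H2)] The irreducible tempered $Y$ correspond bijectively to the pairs $(y,\tau)$, with $\OO^\vee_Y=\OO^\vee(\tau)$. The module $Y^\flat$ has $V(y,\tau)$ as a composition factor. Every other factor is some $V(y,\tau')$ with $\OO^\vee(\tau')\geq\OO^\vee(\tau)$.
\item[(H3)] The module $Y^\flat$ depends only on $(y,\tau)$, and not on $q$.
\end{itemize}
The same holds for a Levi subgroup $\bfM$ containing the cuspidal support. In that case $W_0$ is replaced by a parabolic subgroup, and the $G_S^\vee$ by their Levi subgroups.

\section{Leading types}

Nothing in this section requires $p$ to be large.

\begin{theorem}\label{thm:leading}
For every unipotent representation $Y$,
\[
\max\{a(\sigma)\mid (x,\sigma)\text{ is a type of }\AZ(Y)\}=a(\OO^\vee_Y).
\]
\end{theorem}

A type attaining this maximum will be called \emph{leading}. For the proof, let $\bfG$ be simple and adjoint.

\subsection{The Plancherel formula}

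\begin{lemma}\label{lem:planch}
Let $\sigma$ be an irreducible unipotent representation of $L_x(\FF_q)$. Then $a(\sigma)$ is the minimum of $a(\OO^\vee_Y)$ over the tempered $Y$ for which $(x,\sigma)$ is a type of $\AZ(Y)$.
\end{lemma}
\begin{proof}
Let $\sigma^*$ be the Alvis--Curtis dual of $\sigma$. The Plancherel formula gives
\begin{equation}\label{eq:planch}
\frac{\dim\sigma^*}{\operatorname{vol}(P_x)}=\int[\pi^{U_x}:\sigma^*]\,d\mu(\pi).
\end{equation}
Here $\pi$ runs over finitely many compact families of representations induced from unipotent discrete series, and the multiplicity is constant on each family.

Normalize the Haar measure by $\operatorname{vol}(P_x)=q^{-(\dim\bfG+\dim L_x)/2}|L_x(\FF_q)|$. The Hiraga--Ichino--Ikeda formula is proved for these representations in \cite{Op,FOS}. It says that on a family induced from $\bfM$, the density of $\mu$ is a positive constant, independent of $q$, times the absolute value at $0$ of the $\gamma$-factor of the parameter acting on $\fg^\vee/\mathfrak z(\mathfrak m^\vee)$. Decompose this space as $\bigoplus_mV_m\otimes\operatorname{Sym}^m\CC^2$ under the $\mathrm{SL}_2$ of the parameter. Frobenius acts on each $V_m$ through a compact element $s_0$, and
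\[
|\gamma|=q^{\frac12\dim\OO^\vee_\pi}\prod_{m\ge0}\frac{|\det(1-q^{-m/2}s_0\mid V_m)|}{|\det(1-q^{-1-m/2}s_0^{-1}\mid V_m)|}.
\]

Now replace $\sfk$ by its unramified extensions of degree congruent to $1$ modulo $|Z(G^\vee)|$. The families and multiplicities are unchanged, by (H1)--(H3), while $q\to\infty$. The product tends uniformly to $|\det(1-s_0\mid V_0)|$, which is generically nonzero on the family.

Let $\nu$ be the number of positive roots of $\bfG$. Then the right side of \eqref{eq:planch} has order $q^{\nu-a}$, where $a$ is the minimum in the statement. The degree polynomial of $\sigma^*$ has degree $\nu_x-a(\sigma)$, where $\nu_x$ is the number of positive roots of $L_x$. So the left side has order $q^{\nu-a(\sigma)}$.
\end{proof}

\subsection{A representation of $W^*$}
The method of producing an affine Weyl group action one parahoric at a time is due to Lusztig \cite{Lu96}, and to Yun \cite{Yun} for Higgs bundles. The next statement is also related to the results of Geck and H\'ezard \cite{GH} on the unipotent support of character sheaves.

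\begin{prop}\label{prop:module}
Let $S_0\subset S_1\subsetneq I$, let $\tau_1\in\Irr W^*_{S_1}$, and put $\OO^\vee=\OO^\vee(\tau_1)$. There is a representation $E$ of $W^*$ such that
\begin{itemize}
\item[(a)] $\tau_1$ occurs in $E|_{W^*_{S_1}}$;
\item[(b)] if $S_0\subset S\subsetneq I$ and $\tau$ occurs in $E|_{W_S^*}$, then $\OO^\vee(\tau)\le\OO^\vee$.
\end{itemize}
\end{prop}

\begin{proof}
Choose a rational point $y$ in the facet $S_1$ and put $s=\exp(2\pi iy)$. Choose $n$ in the open orbit of the support of $\IC_{\tau_1}$. Let $Z$ be the centralizer of $n$ in $G^\vee$, and let $A=\pi_0(Z^s)$. The local system defining $\IC_{\tau_1}$ is an irreducible representation of $A$.

\smallskip
\emph{Step 1: framings.} A \emph{framing} of a loop $\varphi:S^1\to\OO^\vee$ is a path $h:[0,1]\to G^\vee$ such that
\[
\Ad(h(\theta))n=\varphi(e^{2\pi i\theta}),\qquad h(1)=h(0)s^{-1}.
\]
Let $\Pi$ be the component group of the group of paths $c:[0,1]\to Z$ with $c(1)=sc(0)s^{-1}$. The homotopy classes of framings form either the empty set or a $\Pi$-torsor, and they vary locally trivially with $\varphi$.

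Constant paths define a homomorphism $A\to\Pi$, and we claim that it is injective. Suppose that $\alpha\in Z^s$ has trivial image. Then some path from $1$ to $\alpha$ in $Z^\circ$ is homotopic, with fixed ends, to its $s$-conjugate. So $\alpha$ is the image of an $s$-fixed point in the universal cover of $Z^\circ$. This cover is an extension of a simply connected semisimple group by vector groups. By Steinberg's theorem its group of $s$-fixed points is connected. Hence $\alpha\in(Z^s)^\circ$.

The exact sequence $\pi_1(Z)\to\Pi\to\pi_0(Z)$ shows that $\Pi$ is finitely generated and virtually abelian. So there is a normal subgroup $\Pi'$ of finite index such that $A$ embeds in $\bar\Pi=\Pi/\Pi'$.

\smallskip
\emph{Step 2: the spaces.} Let $\mathsf P_S\subset G^\vee((t))$ be the standard parahoric subgroup of type $S$, with Lie algebra $\mathfrak p_S$ and pro-unipotent radical $\mathsf P^+_S$. We identify $\mathsf P_S/\mathsf P_S^+$ with $G_S^\vee$ by conjugating by $t^{y'}$ and setting $t=0$, where $y'$ is a rational point of the facet $S$.

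Let $U$ be a quasi-compact open substack of $G^\vee[t^{-1}]\backslash G^\vee((t))/\mathsf P_\emptyset$, the stack of bundles on $\mathbb P^1$ with Iwahori structure at $0$. We assume that $U$ contains the base point. Call $U$ \emph{$S$-saturated} if its preimage $\tilde U$ in $G^\vee((t))$ is stable under $\mathsf P_S$. Every $U$ lies in an $S$-saturated one.

Let $H_r\subset G^\vee[t^{-1}]$ be the congruence subgroup of level $t^{-r}$. If $U$ is $S$-saturated and $r$ is large, then $H_r\backslash\tilde U/\mathsf P_S^+$ is a separated algebraic space of finite type. (Rigidity and separatedness hold because $\Hom(V,V'(-r\infty))=0$ for all vector bundles $V,V'$ in a bounded family.)

Let $\cM_S(U)$ be the space of $H_r$-orbits of triples $(g\mathsf P_S^+,\varphi,h)$, where
\begin{itemize}
\item $g\in\tilde U$, $\varphi\in t\,\fg^\vee[t^{-1}]$ and $\Ad(g^{-1})\varphi\in\mathfrak p_S$;
\item $\varphi(t)\in\overline{\OO^\vee}$ for all $t\in\CC^\times$, and $\varphi(t)\in\OO^\vee$ for $|t|=1$;
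\item $h$ is a homotopy class of framings of $\varphi|_{S^1}$, taken modulo $\Pi'$.
\end{itemize}
This is a finite covering of an open semialgebraic subset of a separated algebraic space of finite type. Reduction of $\Ad(g^{-1})\varphi$ defines a $G_S^\vee$-equivariant map $f_S:\cM_S(U)\to\fg_S^\vee$. The reduction is the value at $t=0$ of $\Ad(t^{y'}g^{-1})\varphi$, so
\begin{equation}\label{eq:support}
f_S(\cM_S(U))\subset\fg_S^\vee\cap\overline{\OO^\vee}.
\end{equation}
Put $\cK_S(U)=\bigoplus_i{}^p\!H^i(f_{S!}\CC)$, an equivariant perverse sheaf on the nilpotent cone of $G_S^\vee$. Increasing $r$ replaces $\cM_S(U)$ by an affine space bundle over it, so it does not change $\cK_S(U)$. Extension by zero makes $\cK_S(U)$ covariant in $U$.

\smallskip
\emph{Step 3: the action.} Let $S\subset S'$ and let $U$ be $S'$-saturated. The image $\mathfrak q$ of $\mathfrak p_S$ in $\fg^\vee_{S'}$ is a parabolic subalgebra with Levi factor $\fg_S^\vee$. The map $f_{S'}^{-1}(\mathfrak q)\to\cM_S(U)$ is a torsor under the unipotent group $\mathsf P_S^+/\mathsf P_{S'}^+$.

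Parabolic restriction $\Res^{S'}_S$ is $*$-restriction to $\mathfrak q$ followed by $!$-pushforward. On equivariant sheaves on nilpotent cones it is $t$-exact and left adjoint to induction (see \cite[\S4]{AHR}). Proper base change therefore gives isomorphisms
\[
\Res^{S'}_S\cK_{S'}(U)\cong\cK_S(U),
\]
which are natural in $U$ and transitive in $S$.

For $U$ that is $S_0$-saturated, define $E(U)=\Hom(\cK_{S_0}(U),\cC)^*$, and let $E=\varinjlim E(U)$. Equivariant perverse sheaves on a nilpotent cone form a semisimple category, and each $\tau$ is self-dual. So for $S$-saturated $U$,
\begin{equation}\label{eq:decomp}
E(U)=\Hom(\cK_S(U),\Ind_{S_0}^S\cC)^*=\bigoplus_{\tau\in\Irr W^*_S}\tau\otimes\Hom(\IC_\tau,\cK_S(U)).
\end{equation}
The $S$-saturated $U$ are cofinal, so $W_S^*$ acts on $E$. By transitivity, these actions are compatible with the inclusions $W_S^*\subset W^*_{S'}$. Each Coxeter relation of $W^*$ holds inside some $W_S^*$. Hence $W^*$ acts on $E$, and (b) follows from \eqref{eq:support} and \eqref{eq:decomp}.

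\smallskip
\emph{Step 4: nonvanishing.} Put $\Phi(U)=f_{S_1}^{-1}(n)$. The $G^\vee_{S_1}$-orbit of $n$ is open in $\fg_{S_1}^\vee\cap\overline{\OO^\vee}$, since $[\fg^\vee,n]\cap\fg^\vee_{S_1}=[\fg^\vee_{S_1},n]$. By \eqref{eq:support} and \eqref{eq:decomp}, it is therefore enough to show that $\varinjlim H_c^*(\Phi(U))$ contains the regular representation of $A$.

Choose $N$ with $Ny$ integral, and put $t=z^N$ and $\zeta=e^{2\pi i/N}$. For a point of $\Phi(U)$, choose the representative $g$ holomorphic on $0<|t|\le1$. Then $\chi(z)=\Ad(t^yg^{-1})\varphi$ is holomorphic on $|z|\le 1$, and
\[
\chi(0)=n,\qquad\chi(\zeta z)=\Ad(s)\chi(z).
\]
Let $\Phi^\circ(U)$ be the locus where $\chi$ maps the whole disc into $\OO^\vee$. It is nonempty: take $g=1$ and $\varphi=\Ad(t^{-y})n$, which lies in $t\,\fg^\vee[t^{-1}]$ because $y$ is in the closed fundamental alcove. Its complement is a closed analytic subset. Indeed, the set of pairs (point, $z$) with $\chi(z)\notin\OO^\vee$ is analytic and avoids $|z|=1$. It is therefore proper over $\Phi(U)$, and Remmert's theorem applies.

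At a point of $\Phi^\circ(U)$, the disc contracts equivariantly to $0$. So there is a continuous map $b$ from the disc to $G^\vee$ with
\[
\chi(z)=\Ad(b(z))n,\qquad b(0)=1,\qquad b(\zeta z)=sb(z)s^{-1},
\]
and $b$ is unique up to homotopy. The restriction of $gt^{-y}b$ to the arc $z=e^{2\pi i\theta/N}$ is a framing $h_0$. Its homotopy class does not depend on the choices and is locally constant. An element $\alpha\in Z^s$ replaces $g$ by $gt^{-y}\alpha t^y$ and $b$ by $\alpha^{-1}b\alpha$, so it replaces $h_0$ by $h_0\alpha$. Comparing $h$ with $h_0$ gives a locally constant map
\[
\kappa:\Phi^\circ(U)\to\bar\Pi,
\]
which is equivariant for the free action of $A$ on $\bar\Pi$.

Take a smooth point of the reduced space $\Phi^\circ(U)$, of local dimension $m$. Let $\beta\in H_c^{2m}(\Phi(U))$ be the orientation class of a small ball around it. For $U'\supset U$, let $B$ be the irreducible analytic component of $\Phi(U')$ through this point. The set $B\cap\Phi^\circ(U')$ is connected, so $\kappa$ is constant on it. For $\alpha\in A$, the fundamental class of $B$ therefore pairs with $\alpha\beta$ to give $1$ if $\alpha=1$ and $0$ otherwise. Thus the classes $\alpha\beta$ remain linearly independent in every $H^*_c(\Phi(U'))$. This proves (a).
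\end{proof}

\subsection{Proof of Theorem \ref{thm:leading}}
First let $Y$ be tempered, corresponding to $(y_1,\tau_1)$. Lemma \ref{lem:planch} gives $a(\sigma)\le a(\OO^\vee_Y)$ for every type of $\AZ(Y)$.

Take $E$ as in Proposition \ref{prop:module}. Replace it by an irreducible quotient of the submodule generated by one copy of $\tau_1$. Then $E$ is finite dimensional and is induced from the stabilizer of a character of $\Lambda^*$. Deforming this character to its unitary part does not change restrictions to finite subgroups. After passing to a summand, (a) and (b) therefore hold for
\[
E=\Ind_{\cW_x\ltimes\Lambda^*}^{W^*}(\tilde\sigma\otimes e^{2\pi ix}),\qquad x\in\Lambda\otimes\RR,\quad\tilde\sigma\in\Irr\cW_x,
\]
where $\cW_x$ is identified with its image in $W_0$. For $y$ in the facet $S$ we have
\begin{equation}\label{eq:recip}
[E|_{W_S^*}:\tau]=[V(y,\tau)|_{\cW_x}:\tilde\sigma].
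\end{equation}
To see this, expand both sides by Mackey's formula as sums over $\cW_x\backslash W_0/W_S^*$. For the identity coset the two terms are $\langle\tau,\theta\tilde\sigma\rangle$ and $\langle\tilde\sigma,\theta'\tau\rangle$, computed on $\cW_x\cap W_S^*$. Here $\theta$ and $\theta'$ are the characters
\[
\theta(w)=e^{2\pi i\langle x,y-wy\rangle},\qquad\theta'(w)=e^{2\pi i\langle x-wx,y\rangle}=\theta(w^{-1}).
\]
So the two terms agree. The other cosets are treated in the same way after conjugating $y$.

Let $\sigma$ be a constituent of $\tilde\sigma|_{\cW_x^\circ}$. By (a), \eqref{eq:recip}, (H1) and (H2), $(x,\sigma)$ is a type of $\AZ(Y)$. By Lemma \ref{lem:planch}, it is also a type of $\AZ(Y')$ for a tempered $Y'$ with $a(\OO^\vee_{Y'})=a(\sigma)$.

The group $\cW_x/\cW^\circ_x$ is abelian, and its characters come from weakly unramified characters of $\bfG(\sfk)$. Twisting by such a character does not change $\OO^\vee_{Y'}$, so we may assume that $Y'^\flat$ contains $\tilde\sigma$. Then $\tilde\sigma$ occurs in some $V(y,\tau)$ with $\OO^\vee_{Y'}\le\OO^\vee(\tau)$. By \eqref{eq:recip} and (b), $\OO^\vee(\tau)\le\OO^\vee_Y$. Hence $a(\sigma)=a(\OO^\vee_{Y'})\ge a(\OO_Y^\vee)$, which proves the tempered case.

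For general $Y$, the standard module of $Y$ has the same types as a sum of tempered representations with orbit $\OO^\vee_Y$, by (L2). This gives the inequality $a(\sigma)\le a(\OO^\vee_Y)$ for all $Y$. It also gives a type with $a(\sigma)=a(\OO^\vee_Y)$ in the dual of some composition factor. By (L3) and the inequality, that factor is $Y$. \qed

\section{Reductions}

The next goal is to strengthen the inequality in Theorem \ref{thm:leading} to a closure relation.

\begin{prop}\label{prop:bound}
Every type $(x,\sigma)$ of $\AZ(Y)$ satisfies $j(\sigma)\ge\OO_Y^\vee$.
\end{prop}

We prove this by induction on the semisimple rank. The induction begins here and is completed in Sections \ref{subsec:clbound} and \ref{subsec:exbound}.

For Iwahori-spherical representations of split groups, the proposition follows from the theory of cells. The two-sided cells of the affine Weyl group correspond to $\cN_o^\vee$, and the cell containing the finite cell of $\sigma$ corresponds to $j(\sigma)$ (\cite[\S\S4,6]{LuIV}, \cite[\S2.2]{CMO3}). The standard module of $Y$ comes from the summand of the asymptotic algebra attached to $\OO^\vee_Y$ \cite[\S4]{LuIV}. So a Kazhdan--Lusztig basis element acts on it by zero unless its cell lies above that of $\OO_Y^\vee$. Finally, the order on cells is the closure order \cite[Theorem 4]{Be}.

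\begin{lemma}\label{lem:reduce}
Assume Proposition \ref{prop:bound} for all proper Levi subgroups. Then it holds for $Y$ and $(x,\sigma)$ unless $Y$ is square integrable and $x$ is a vertex.
\end{lemma}
\begin{proof}
Suppose that $Y$ is not square integrable, and take $Y_M$ as in (L1). Up to conjugacy, $\sigma$ occurs in the Harish-Chandra induction of a type $(x,\sigma_M)$ of $\AZ(Y_M)$. Then $v(\sigma)\le\Ind v(\sigma_M)$, by the compatibility of families with induction \cite{Lu84,Lu92}. Since $j(\sigma_M)\ge\OO^\vee_{Y_M}$, it suffices to show that
\[
d_S\cL(x,\Ind v(\sigma_M))\ge G^\vee j(\sigma_M).
\]
This inequality concerns only root data and a special orbit. So we may assume that $\bfG$ is split and that $\sigma_M$ lies in the principal series. By Lemma \ref{lem:planch} and the Iwahori-spherical case, $\sigma_M$ is a type of $\AZ(Y_0)$ for a tempered $Y_0$ with orbit $j(\sigma_M)$. Some constituent of the induction of $\sigma_M$ has wavefront set $\Ind v(\sigma_M)$, and it is a type of $\AZ(i_\bfM Y_0)$. Now apply (L2) and the Iwahori-spherical case.

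Next suppose that $Y$ is tempered and $x$ is not a vertex. Then $L_x$ is also a reductive quotient for a proper Levi subgroup $\bfM$. Write $j_M(\sigma)$ for the orbit computed in $\bfM$. By transitivity of truncated induction, $j(\sigma)=\Ind j_M(\sigma)$.

By (H2), $\sigma$ occurs in some $V(y,\tau)$ with $\OO_Y^\vee\le\OO^\vee(\tau)$. By Mackey's formula it then occurs in a module $V_M(y',\tau_M)$ for $\bfM$, where $y'$ is conjugate to $y$ and $\tau_M$ occurs in the restriction of $\tau$. Thus $\IC_\tau$ is a summand of the sheaf induced from $\IC_{\tau_M}$, and so $\OO^\vee(\tau)\le\Ind\OO^\vee(\tau_M)$. The hypothesis and (H2) for $\bfM$ give $\OO^\vee(\tau_M)\le j_M(\sigma)$. Therefore $\OO_Y^\vee\le j(\sigma)$.
\end{proof}

In type $A$, a square integrable $Y$ has regular orbit, so Theorem \ref{thm:leading} completes the proof of Proposition \ref{prop:bound}.

Once the proposition is known, a leading type has $j(\sigma)=\OO^\vee_Y$. Together with Lemma \ref{lem:achar}, this gives for $X=\AZ(Y)$:
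\begin{equation}\label{eq:sandwich}
\begin{gathered}
\text{every $\xi'\in\CUWF(X)$ satisfies $\xi'\le D(\OO_Y^\vee,1)$,}\\
\text{and some $\xi\in\CUWF(X)$ satisfies $d_S\xi=\OO^\vee_Y$.}
\end{gathered}
\end{equation}
To conclude that $\CUWF(X)=\{\xi\}$, it remains to show that $\pr_1\xi'\le\pr_1\xi$ for all $\xi'$. This is automatic when $\xi$ is not deficient, which is always the case in type $A$.

For exceptional groups we use the following lemma. It is modelled on DeBacker's parametrization of nilpotent orbits \cite{DB}, and it plays the role of the raising argument of \cite{JLS}. Call a rational nilpotent element \emph{$\FF_q$-distinguished} if it lies in no Levi factor of a proper rational parabolic subalgebra.

\begin{lemma}\label{lem:dist}
Let $\xi\in\CUWF(X)$. There are a facet $c$ and an $\FF_q$-distinguished $e\in\operatorname{Lie}L_c$ with the following property. For every $x$ in the affine span of $c$ in an apartment, the $L_x$-orbit of $e$ equals $v(\sigma)$ for a type $(x,\sigma)$ of $X$ with $\xi(\sigma)=\xi$. In particular this orbit is special.
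\end{lemma}
\begin{proof}
Up to a positive constant, the Fourier transform of $\Gamma_e\circ\exp$ counts conjugates lying in a Slodowy slice at $e$ \cite[\S2]{Lu92}. On the nilpotent cone, it is nonzero on the rational orbit of $e$ and is otherwise supported on strictly larger geometric orbits. In particular the $\Gamma_e$ form a basis of the unipotently supported class functions.

Let $L'$ be a Levi factor of a rational parabolic subgroup of $L$ with nilradical $\mathfrak u$, and let $e\in\operatorname{Lie}L'$. Harish-Chandra induction $R$ commutes with the Fourier transform. The rational elements of $e+\mathfrak u$ that are geometrically conjugate to $e$ are rationally conjugate to it, and the others lie in larger orbits. Hence $R(\Gamma^{L'}_e)$ is a nonzero multiple of $\Gamma^L_e$ plus a combination of $\Gamma^L_{e'}$ with $e'$ in strictly larger geometric orbits.

Take $L=L_x$ and $L'=L_c$ with $x\in\bar c$, and suppose that $e$ lifts to $\xi$. Since $\xi$ is maximal, these $\Gamma_{e'}^L$ are orthogonal to $X^{U_x}$. So
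\[
\langle\Gamma_e^{L_c},X^{U_c}\rangle\ne0\iff\langle\Gamma_e^{L_x},X^{U_x}\rangle\ne0.
\]
Start from a type $(x,\sigma)$ with $\xi(\sigma)=\xi$ and an element $e\in v(\sigma)$ with $\langle\Gamma_e,\sigma\rangle\ne0$. Pass to a facet $c$ for which $e$ is $\FF_q$-distinguished. The equivalence then propagates the nonvanishing through the affine span of $c$. At each point we obtain a type $\sigma'$ with $e\in\overline{v(\sigma')}$, and maximality of $\xi$ forces $e\in v(\sigma')$.
\end{proof}

\section{Classical groups}

\subsection{Symbols}
Let $\bfG$ have type $B_n$, $C_n$ or $D_n$. We take it to be the special isometry group of a form over $\sfk$ or over the quaternion division algebra. Every parahoric subgroup lies in one whose reductive quotient has two factors, attached to an almost self-dual lattice. It suffices to consider types at such points.

Over $\sfk$, the two factors have types $(B,D)$, $(C,C)$ or $(D,D)$. In the quaternionic case, one factor is symplectic or orthogonal over $\FF_{q^2}$ and the other is unitary. In every case $L_x$ is geometrically a product $L^1\times L^2\times L^0$, where $L^0$ is a general linear group, trivial in the first case.

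We recall the combinatorics of unipotent characters from \cite[Ch.~4]{Lu84}, \cite[Ch.~13]{Ca} and \cite{Lu09}; compare the induction of partitions in \cite{Wa}. Extend both rows of a symbol to $-\infty$, and merge their entries into a sequence $z_1\ge z_2\ge\cdots$. Normalize it so that it eventually agrees with
\[
z^0=(0,-1,-1,-2,-2,\dots)\ \text{ in types }B,C,\qquad z^0=(0,0,-1,-1,\dots)\ \text{ in type }D.
\]
We call $z_i-z_{i+1}$ the \emph{gap} at $i$, and a gap equal to $0$ a \emph{tie}.

For a type $\sigma$, let $\mu^1,\mu^2$ be the sequences $z-z^0$ for $L^1,L^2$. Let $\mu^0$ be the partition for $L^0$, the trivial character having one part; its gaps are the differences of consecutive parts. Put $\mu=\mu^1+\mu^2+\mu^0$. Let $t_i\in\{0,1,2\}$ be the number of ties at $i$ in $L^1$ and $L^2$. Define
\[
\epsilon_i=0,\quad(-1)^{i+1},\quad(-1)^i\qquad\text{for $\bfG$ of type $B$, $C$, $D$ respectively.}
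\]
The three gaps at $i$ add up to $g_i=\mu_i-\mu_{i+1}+1+\epsilon_i$, so $t_i\ge\max(0,2-g_i)$.

Write $\Sigma_i$ for the sum of the first $i$ terms of a sequence. Truncated induction adds the sequences $\mu^1,\mu^2,\mu^0$. So the partition $\lambda$ of $j(\sigma)$ is obtained from $(2\mu_i+\epsilon_i)_i$ by replacing each consecutive pair $(b-1,b+1)$ by $(b,b)$. In particular $\mu$ depends only on $\lambda$, and
\begin{equation}\label{eq:mu}
\Sigma_i(\mu)=\Big\lfloor\frac{\Sigma_i(\lambda)-\Sigma_i(\epsilon)}2\Big\rfloor,\qquad a(\sigma)=\sum_{i\ge1}\big(n-\Sigma_i(\mu)\big).
\end{equation}
The partition of $\OO=\pr_1\xi(\sigma)$ is the union of the partitions of $v(\sigma)$, with that of $L^0$ taken twice. Adding their transposes gives
\begin{equation}\label{eq:geo}
\Sigma_i(\OO^t)=2\Sigma_i(\mu)+
\begin{cases}
t_i&\text{for $i$ odd in type $C$, and $i$ even in types $B,D$},\\
1&\text{for $i$ odd in type $B$},\\
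0&\text{otherwise}.
\end{cases}
\end{equation}
These formulas hold for the lift of any special orbit of any pseudo-Levi subgroup, with $\mu^0$ the sum of the partitions of the general linear factors.

Pieri's rule in each Harish-Chandra series gives the following facts about a single factor. For a unitary factor, the rule is applied to the $2$-quotient.
\begin{itemize}
\item[(P1)] Suppose that the gap at $i$ is at least $2$. Then the Harish-Chandra restriction to $\mathrm{GL}_i\times L'$ contains $\mathrm{St}\boxtimes\sigma'$, where $\sigma'$ is obtained by lowering the first $i$ entries by $1$. For a unitary factor, the first $i$ parts are lowered by $2$.
\item[(P2)] In a symplectic or orthogonal factor, each constituent of the induction of $\mathrm{St}_{\mathrm{GL}_i}\boxtimes\sigma$ is obtained by raising $i$ entries by $1$. Among all ways of raising $i$ entries, $a$ is smallest exactly when the merged sequence has its first $i$ terms raised.
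\item[(P3)] Fix an integer $b$. Lowering all entries $\le b$ by $1$ and inserting $b$ in both rows gives a constituent of the induction of $\mathbf 1_{\mathrm{GL}}\boxtimes\sigma$. For a unitary factor, so does inserting two equal parts.
\end{itemize}

\subsection{The closure relation}\label{subsec:clbound}
We prove Proposition \ref{prop:bound} by applying Theorem \ref{thm:leading} to groups of large rank. By Lemma \ref{lem:reduce} we may assume that $Y$ is square integrable. Let $\lambda_Y$ be the partition of $\OO^\vee_Y$ and $\eta$ the sequence attached to it by \eqref{eq:mu}. Let $\sigma$ be a type of $\AZ(Y)$ with sequence $\mu$. Fix $m\geq1$ and put $\Delta=\Sigma_m(\mu)-\Sigma_m(\eta)$. We claim that $\Delta\ge0$.

Apply (P3) $N$ times to each factor, with $b=z_{m+1}$; for a unitary factor insert parts equal to $\mu^0_{m+1}$. The result $\sigma_N$ has sequence
\[
\mu_N=(\mu_1,\dots,\mu_m,\ \underbrace{\alpha,\beta,\dots,\alpha,\beta}_{N\text{ pairs}},\ \mu_{m+1},\mu_{m+2},\dots),
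\]
where $\alpha=\mu_{m+1}$ and
\begin{equation}\label{eq:ell}
\ell:=\alpha+\beta=2\mu_{m+1}+1+\epsilon_{m+1}-t_m.
\end{equation}
If $\ell=0$, then $\Sigma_m(\mu)=n$ and the claim is clear. Otherwise, consider the larger classical group with Levi subgroup $\bfG\times\mathrm{GL}_\ell^N$. In the quaternionic case $\ell$ is even and we use the quaternionic form of $\mathrm{GL}_\ell$. Then $\sigma_N$ is a type of the dual of the representation induced from $Y\boxtimes\mathrm{St}^{\boxtimes N}$.

By (L2), the summands of this representation have partition $\lambda_N=\lambda_Y\cup(\ell^{2N})$. Let $\eta_N$ be the corresponding sequence. Theorem \ref{thm:leading} and \eqref{eq:mu} give
\begin{equation}\label{eq:stable}
\sum_i\big(\Sigma_i(\mu_N)-\Sigma_i(\eta_N)\big)\ge0.
\end{equation}
The terms with $i<m$ or $i\ge m+2N$ have a sum bounded independently of $N$. For the other terms we have $\Sigma_i(\lambda_N)\ge\Sigma_m(\lambda_Y)+(i-m)\ell$. With \eqref{eq:mu} and \eqref{eq:ell}, this gives for $0\le r<N$
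\[
\Sigma_{m+2r}(\eta_N)\ge\Sigma_m(\eta)+r\ell,\qquad
\Sigma_{m+2r+1}(\eta_N)\ge\Sigma_m(\eta)+r\ell+\alpha-1 .
\]
So \eqref{eq:stable} implies $N(2\Delta+1)+O(1)\ge0$. Since $\Delta$ is an integer, $\Delta\ge0$.

Since $Y$ is square integrable, the parts of $\lambda_Y$ are all even if $G^\vee$ is symplectic and all odd if it is orthogonal. For $m$ up to the number of parts, it follows that
\[
\Sigma_m(\lambda_Y)=2\Sigma_m(\eta)+\Sigma_m(\epsilon)\le2\Sigma_m(\mu)+\Sigma_m(\epsilon)\le\Sigma_m(\lambda).
\]
In type $D$ the partition $\lambda_Y$ is not very even. Hence $\OO^\vee_Y\le j(\sigma)$. \qed

\subsection{The wavefront set}

\begin{prop}\label{prop:classical}
For classical $\bfG$, the set $\CUWF(\AZ(Y))$ is a singleton. Outside the quaternionic case, it equals $D(\OO_Y^\vee,1)$.
\end{prop}
\begin{proof}
Let $\sigma$ be a leading type. Suppose that at some $i$ one factor has a tie and the other has a gap of at least $2$. Use (P1) to split off $\mathrm{St}_{\mathrm{GL}_i}$ from the second factor, and move to the lattice at which this $\mathrm{GL}_i$ is absorbed into the first. By Frobenius reciprocity, one of the constituents in (P2) gives a type of $\AZ(Y)$.

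The $a$-value of this type is at least $a(\sigma)$, and so equals $a(\sigma)$ by Theorem \ref{thm:leading}. Hence the first $i$ entries were raised. The new type is leading, has the same $\mu$, has no tie at $i$, and has the same gaps elsewhere. After finitely many such steps we may assume that $t_i=0$ whenever $g_i\ge2$.

Let $\OO=\pr_1\xi(\sigma)$. The class $D(\OO^\vee_Y,1)$ is a lift with the same sequence $\mu$, so \eqref{eq:geo} applies to both $\OO$ and $d(\OO_Y^\vee)$.

Outside the quaternionic case, $\sigma$ has $t_i=\max(0,2-g_i)$, which is the least possible value. So the partition of $\OO$ dominates that of $d(\OO_Y^\vee)$. By \eqref{eq:sandwich}, $\OO=d(\OO^\vee_Y)$, and the result follows.

In the quaternionic case, $\sigma$ has $t_i\le\max(0,2-g_i)+1$. Let $\OO'=\pr_1\xi(\sigma')$ for any other type $\sigma'$. Then \eqref{eq:sandwich} gives
\[
\Sigma_i(\OO^t)\le\Sigma_i(d(\OO_Y^\vee)^t)+1\le\Sigma_i(\OO'^t)+1.
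\]
Here $\mu^1=\mu^2$ for every type, so $\Sigma_i(\OO^t)$ and $\Sigma_i(\OO'^t)$ are even by \eqref{eq:geo}. Thus the partition of $\OO$ dominates that of $\OO'$.

Both orbits have $\sfk$-points, so their weighted Dynkin diagrams vanish on the anisotropic kernel. At most one of the two orbits with a given very even partition has this property. Hence $\OO'\le\OO$, and so $\xi(\sigma')\le\xi(\sigma)$.
\end{proof}

\section{Exceptional groups}

We use the tables of nilpotent orbits, closure relations and duality in \cite[Ch.~13]{Ca}, of centralizers in \cite[Ch.~22]{LS}, and of $d_S$ in \cite{So2}. For $\xi\in\CUWF(X)$, take $(c,e)$ as in Lemma \ref{lem:dist}. We record it as a pair $(J,v)$, where $J$ is the Frobenius-stable subset of the affine diagram of $\bfG$ given by $c$, and $v$ is the geometric orbit of $e$. Put $a(J,v)=a(d_S\xi)$, which is the dimension of the Springer fibre of $d(v)$.

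The reductive centralizer of $e$ has a torus as identity component. If $\bfG$ is split, $v$ is moreover \emph{quasi-distinguished} in the sense of \cite{Re}. So is $\OO_Y^\vee$ when $Y$ is square integrable. In type $A$ only the regular orbit is quasi-distinguished. In the other classical types, a quasi-distinguished orbit has parts of one parity (odd if orthogonal, even if symplectic), each of multiplicity at most $2$. In the exceptional types, the quasi-distinguished orbits are the distinguished ones together with
\begin{gather*}
D_4(a_1)\ \text{in }E_6;\qquad A_4+A_1,\ E_6(a_1)\ \text{in }E_7;\\
D_5+A_2,\ D_7(a_2),\ E_6(a_1)+A_1,\ D_7(a_1)\ \text{in }E_8.
\end{gather*}

\subsection{The closure relation}\label{subsec:exbound}
It suffices to prove $d_S\xi\ge\OO^\vee_Y$ for $\xi\in\CUWF(\AZ(Y))$. By Lemmas \ref{lem:reduce} and \ref{lem:dist}, we may assume that $\OO_Y^\vee$ is quasi-distinguished and that $J$ is maximal. Theorem \ref{thm:leading} gives $\dim d_S\xi\ge\dim\OO^\vee_Y$.

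\emph{Types $G_2$, $F_4$, $E_6$.} A quasi-distinguished orbit lies in the closure of every orbit of at least its dimension, so there is nothing more to prove.

\emph{Type $E_7$.} The same holds unless the second orbit is $E_6$, $D_6$ or $D_5$. These have $a=3$, $4$ and $7$. For the split form, every $(J,v)$ with $J$ maximal has $a(J,v)\ge10$. For the nonsplit form the possibilities are as follows.
\[
\begin{array}{c|c|c}
J&v&a(J,v)\\\hline
{}^2E_6&D_4(a_1)&7\\
{}^2E_6&A_4+A_1\text{ or larger}&\ge11\\
{}^2A_7&\text{distinct parts}&\ge9\\
{}^2D_4+2A_1&(3^2,1^2),\ (5,3)\text{ or }(7,1),\text{ and regular in }2A_1&5,\ 9,\ 14\\
3A_2,\quad 2A_3+A_1&\text{regular}&9,\quad13
\end{array}
\]
In the first row $d_S\xi=E_7(a_5)$. So $d_S\xi$ is never $E_6$, $D_6$ or $D_5$.

\emph{Type $E_8$.} The quasi-distinguished orbits form a chain, whose least member $E_8(a_7)$ has $a=16$. The pairs with $J$ maximal and $a(J,v)\le16$ are as follows.
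\[
\begin{array}{c|ccccc}
J&E_6+A_2&E_7+A_1&D_5+A_3&D_8&E_8\\\hline
v&D_4(a_1)+A_2&A_4+2A_1&D_4(a_1)+A_3&(5^2,3^2)&E_8(a_7)\\
d_S\xi&E_8(b_6)&D_7(a_2)&D_5+A_2&D_5+A_2&E_8(a_7)
\end{array}
\]
Each $d_S\xi$ belongs to the chain, so $d_S\xi\ge\OO_Y^\vee$. This completes the proof of Proposition \ref{prop:bound}. \qed

\subsection{Deficient classes}
We label a class by a subset of the affine diagram and a distinguished orbit in it, as in \cite{So1}.

\begin{lemma}\label{lem:list}
Every deficient $\xi\in\CUWF(X)$ appears in Table \ref{table:left}.
\end{lemma}

\begin{table}[ht]
\[
\begin{array}{c|l|l|l|l|l}
&\bfG&\text{label}&\pr_1\xi&d_S\xi&d(d_S\xi)\\\hline
1&E_7\text{, either form}&2A_3+A_1&A_4+A_1&A_3+A_2+A_1&A_4+A_2\\
2&E_8&D_4(a_1)+A_3&A_4+2A_1&D_5+A_2&A_4+A_2\\
3&E_6\text{, nonsplit}&3A_1&3A_1&E_6(a_3)&A_2\\
4&E_7\text{, nonsplit}&(3A_1)'&(3A_1)'&E_7(a_3)&A_2\\
5&E_7\text{, nonsplit}&(A_3+A_1)'&(A_3+A_1)'&E_7(a_5)&D_4(a_1)\\
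6&E_7\text{, nonsplit}&5A_1&A_2+A_1&E_7(a_4)&A_2+2A_1\\
7&E_7\text{, nonsplit}&D_4+2A_1&D_5(a_1)&A_3+A_2&D_5(a_1)+A_1\\
8&E_8&A_7+A_1&E_6(a_1)+A_1&A_3+A_2+A_1&E_8(b_6)
\end{array}
\]
\caption{The deficient classes that remain to be considered.}\label{table:left}
\end{table}

\begin{proof}
First let $\bfG$ be split. If $J$ is of Levi type, the span of $c$ contains a hyperspecial point. By Lemma \ref{lem:dist}, $\xi=(\OO,1)$ with $\OO$ special, and this is not deficient. So assume that $J$ is not of Levi type.

Suppose that $v$ is distinguished, so that $(J,v)$ is a label of $\xi$. By \cite{So2}, the deficient labels not of Levi type are those in rows 1, 2 and 8, together with the ones below. For each of the latter we give a point $x$ in the span of $c$ at which $e$ is not special. This contradicts Lemma \ref{lem:dist}.
\[
\begin{array}{c|l|l|l}
\bfG&\text{label}&L_x&\text{orbit in the first factor}\\\hline
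F_4&2A_1;\ \ B_2+A_1&C_3+A_1&(2,1^4);\ \ (4,1^2)\\
F_4&A_3&B_4&(4^2,1)\\
E_7&5A_1;\ \ D_4+2A_1&D_6+A_1&(3,2^4,1);\ \ (7,2^2,1)\\
E_8&5A_1;\ \ A_3+3A_1&D_8&(3,2^6,1);\ \ (4^2,3,2^2,1)\\
E_8&D_4+2A_1;\ \ D_4+A_3&D_8&(7,2^4,1);\ \ (7,4^2,1)\\
E_8&D_6+A_1&D_8&(11,2^2,1)\\
E_8&2A_3+A_1&D_5+A_3&(5,2^2,1)\\
E_8&3A_2+A_1;\ \ A_5+A_2&E_6+A_2&2A_2+A_1;\ \ A_5\\
E_8&A_5+2A_1;\ \ D_6(a_2)+A_1&E_7+A_1&A_5+A_1;\ \ D_6(a_2)
\end{array}
\]

Suppose instead that $v$ is quasi-distinguished but not distinguished. The label of $\xi$ is then the Bala--Carter type of $v$, which is one of the following.
\begin{itemize}
\item In $F_4$: $A_1+\tilde A_1$, $B_3$.
\item In $E_7$: $A_2+2A_1$, $A_3+A_2+A_1$, $A_4+A_1$, $D_5(a_1)+A_1$.
\item In $E_8$: the same four, and $A_3+A_2$, $D_4(a_1)+2A_1$, $D_4(a_1)+A_2$, $D_4(a_1)+A_3$, $A_4+2A_1$, $A_4+A_2$, $A_6$, $D_5+A_2$, $D_7(a_2)$, $E_6(a_1)+A_1$, $D_7(a_1)$.
\end{itemize}
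Only two of these are deficient, both in $E_8$. One is $D_4(a_1)+A_3$, which is row 2. The other is $A_3+A_2+A_1$, which comes from $(5,3^2,1)\times(2)$ in $D_6+A_1$. Its saturation in $D_8$ is the nonspecial orbit $(5,3^2,2^2,1)$, so it is excluded.

Now let $\bfG$ be nonsplit, of type $E_6$ or $E_7$. The weighted Dynkin diagram of $\pr_1\xi$ vanishes on the anisotropic kernel. In Bourbaki's numbering this kernel is $\{1,3,5,6\}$ for $E_6$ and $\{2,5,7\}$ for $E_7$. The deficient classes with this property are those in rows 1 and 3--7, together with $2A_2+A_1$ and $(A_5)'$ in $E_7$.

It remains to exclude these last two. Frobenius acts on the affine diagram of $E_7$ by $(0\,7)(1\,6)(3\,5)$. The stable subsets of rank at least $6$ are $2A_3$ and the five listed in Section \ref{subsec:exbound}. None of them has an $\FF_q$-distinguished element of type $2A_2+A_1$ or $A_5$. So $v$ is regular, and $J$ is one of
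\[
\{1,3,4,5,6\},\qquad\{1,3,5,6,2\},\qquad\{0,1,6,7,2\},\qquad\{0,1,6,7,4\}.
\]
The last three are conjugate under the longest elements of $2A_3+A_1$ and $3A_2$, which are fixed by Frobenius. So we may assume that $J\subset E_6$. The orbits $A_5$ and $2A_2+A_1$ are not special in $E_6$, which contradicts Lemma \ref{lem:dist}.
\end{proof}

\subsection{The wavefront set}
For a parameter $(s,n)$, write $s=s_0q^{h^\vee/2}$, where $s_0$ lies in the centralizer $F$ of an $\mathfrak{sl}(2)$-triple through $n$.

\begin{lemma}\label{lem:torus}
If $\bfG$ is split and $s_0\in Z(G^\vee)F^\circ$, then some $Y$ in the $L$-packet of $(s,n)$ satisfies $\CUWF(\AZ(Y))=D(\OO_Y^\vee,1)$.
\end{lemma}
\begin{proof}
The element $s_0$ is central in a Levi subgroup $M^\vee$ in which $n$ is distinguished. Let $Y_M$ be the discrete series of $\bfM(\sfk)$ with parameter $(q^{h^\vee/2},n,1)$. By (L2) and the formula of \cite{CMO1,CMO2} for real infinitesimal character, $\AZ(i_\bfM Y_M)$ has a type $\sigma$ with $\xi(\sigma)=D(G^\vee n,1)$.

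Twisting $Y_M$ by the character given by $s_0$ preserves types. In the Grothendieck group, it turns $i_\bfM Y_M$ into a sum of standard modules with parameter $(s,n)$. By (L3) and Theorem \ref{thm:leading}, $\sigma$ is a type of the dual of one of their Langlands quotients. Now apply \eqref{eq:sandwich}.
\end{proof}

\begin{prop}\label{prop:exceptional}
For exceptional $\bfG$, the set $\CUWF(\AZ(Y))$ is a singleton.
\end{prop}
\begin{proof}
Let $\xi,\xi'$ be as in \eqref{eq:sandwich}, with geometric orbits $\OO,\OO'$. We must show that $\OO'\le\OO$. By Lemma \ref{lem:list} we may assume that $\xi$ is in Table \ref{table:left}.

\emph{Rows 1--6.} Here $\OO_Y^\vee$ is special, and every orbit strictly below $d(\OO^\vee_Y)$ lies in $\overline\OO$. If $\OO'\not\le\OO$, then $\OO'=d(\OO_Y^\vee)$, and so $d_S\xi'\le d(\OO')=\OO_Y^\vee$. This gives $\xi'>\xi$, contradicting the maximality of $\xi$.

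\emph{Row 7.} The derived group of $F^\circ$ has type $A_1$, and $s_0$ centralizes one of its maximal tori. The centralizer of this torus is a Levi subgroup $M^\vee$ of type $D_6$, in which $n$ has partition $(5,3^2,1)$. Take $Y_M$ as in (L1). The group $\bfM$ is quaternionic.

Each orbit in $\GWF(\AZ(Y_M))$ is at most $d(5,3^2,1)=(3^3,1^3)$, and by \eqref{eq:geo} its transpose has even parts. So it is at most $(3^2,2^2,1^2)$, an orbit of dimension $40$. Hence $\OO$ and $\OO'$ lie in the closure of one induced orbit, of dimension $40+66=106$. Since $\dim\OO=106$, this orbit is $\OO$.

\emph{Row 8.} Here $F=\mathrm{SL}_2\times\mathrm{PGL}_2$, where the first factor centralizes a subgroup of type $E_7$. The $L$-packet has a second member only when the $\mathrm{PGL}_2$-component of $s_0$ has order $2$. The member with $\rho\ne1$ is then a subquotient of a representation induced from the Levi subgroup of type $E_7$. Up to twist and isogeny, the inducing representation is the one in the example of \cite[\S1.4]{CMO2}, whose dual has geometric wavefront set $A_4+A_1$.

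So if $\rho\ne1$, the orbits $\OO$ and $\OO'$ lie in the closure of one induced orbit of dimension $104+114=218=\dim\OO$. Hence $\OO'\le\OO$. This bound also shows that the member with $\rho\neq 1$ does not attain $E_8(b_6)$, which has dimension $220$. By Lemma \ref{lem:torus}, the member with $\rho=1$ has wavefront set $D(\OO_Y^\vee,1)$.
\end{proof}

\section{Main results}

\begin{proof}[Proof of Theorem \ref{thm:wf}]
Parts (1) and (2) follow from \eqref{eq:sandwich} and Propositions \ref{prop:classical} and \ref{prop:exceptional}. Part (3) follows from Proposition \ref{prop:classical} and Lemma \ref{lem:list}.

For (4), we may take $\bfG$ simple and adjoint, and by (3) only three orbits need attention. For $A_3+A_2+A_1$ in $E_7$ or $E_8$ we have $F=Z(G^\vee)F^\circ$, so Lemma \ref{lem:torus} applies. It also applies to $D_5+A_2$ in $E_8$ when $s_0\in F^\circ$.

In the remaining case, $n$ has type $D_5+A_2$ and is distinguished in $G^\vee(s_0)$. Let $Y=X(s,n,1)$, and let $\tau$ be the Springer representation of $n$ for the Weyl group $W(s_0)$. By (H1) and (H2), the types of $\AZ(Y)$ at a hyperspecial point include the constituents of $\Ind_{W(s_0)}^W\tau$.

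The representation $\tau\otimes\mathrm{sgn}$ is the Springer representation of the dual orbit. By the definition of $d_S$, its induction to $W$ contains the Springer representation of $d_S(D_5+A_2,C)$, where $C$ is the class of $s_0$. Since $\bar A(D_5+A_2)$ is trivial, this orbit is $d(D_5+A_2)=A_4+A_2$. So $\AZ(Y)$ has a type with $v(\sigma)=A_4+A_2$, and equality holds in (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:packet}]
Let $X$ have infinitesimal character $s=s_0q^{h^\vee/2}$, and write $Y=\AZ(X)=X(s,n,\rho)$. The $q$-eigenspace $\fg_q^\vee$ of $\Ad(s)$ is the $2$-eigenspace of $\operatorname{ad}h^\vee$ in the Lie algebra of $G^\vee(s_0)$. So $e^\vee$ lies in its open $G^\vee(s)$-orbit, and $\OO^\vee_Y\le\OO^\vee_\psi$.

Every $G^\vee(s)$-orbit in $\OO_\psi^\vee\cap\fg_q^\vee$ is open in that set, because $[\fg^\vee,n']\cap\fg_q^\vee=[\fg^\vee(s),n']$ for $n'\in\fg_q^\vee$. Hence the dense orbit is the only one. Also, $Y$ is tempered exactly when $n$ lies in the dense orbit. Therefore
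\begin{align*}
Y\text{ is tempered}&\iff\OO_Y^\vee\ge\OO_\psi^\vee\\
&\iff d_S(\CUWF(X))\ge\OO^\vee_\psi&&\text{(Theorem \ref{thm:wf}(1))}\\
&\iff\CUWF(X)\le D(\OO^\vee_\psi,1)&&\text{(Lemma \ref{lem:achar}).}\qedhere
\end{align*}
\end{proof}

For an unramified Arthur parameter $\psi$ that need not be anti-tempered, let $\Pi_\psi^{\mathsf{mic}}$ be the microlocal packet, as in \cite{AO,CO}.

\begin{cor}\label{cor:jiang}
Let $\bfG$ be simple and adjoint, and let $\psi$ be any unramified Arthur parameter. Every $X\in\Pi^{\mathsf{mic}}_\psi(\bfG(\sfk))$ satisfies
\[
\CUWF(X)\le D(\OO_\psi^\vee,1),\qquad\GWF(X)\le d(\OO^\vee_\psi).
\]
If $\bfG$ is split, some member of the packet attains both bounds.
\end{cor}
\begin{proof}
Let $\psi^t$ be obtained from $\psi$ by exchanging the two copies of $\mathrm{SL}_2$. The Langlands parameter $\phi_{\psi^t}$ has nilpotent orbit $\OO^\vee_\psi$. Antor and Okada prove that $\AZ(\Pi_\psi^{\mathsf{mic}})=\Pi_{\psi^t}^{\mathsf{mic}}$ \cite{AO}.

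By definition, the perverse sheaf of a member $Y$ of $\Pi_{\psi^t}^{\mathsf{mic}}$ has the conormal bundle to the orbit of $\phi_{\psi^t}$ in its characteristic cycle. Its support therefore contains that orbit, and $\OO^\vee_Y\ge\OO_\psi^\vee$. The bounds now follow from Theorem \ref{thm:wf}(2). The packet $\Pi_{\psi^t}^{\mathsf{mic}}$ contains the $L$-packet of $\phi_{\psi^t}$, so the last assertion follows from Theorem \ref{thm:wf}(4).
\end{proof}

\section{Example (split $E_7$)}

When $s_0=1$, all members of an anti-tempered packet have the same wavefront set. Condition (ii) of Theorem \ref{thm:packet} can then be phrased as minimality, as it is in \cite{CMO3}. This phrasing does not extend to general $s_0$.

Let $\bfG$ be split adjoint of type $E_7$ and let $\OO_\psi^\vee=A_3+A_2+A_1$. Then $F^\circ=\mathrm{PGL}_2$; let $s_0\in F^\circ$ have order $2$. The packet has two members, $X_1$ and $X_{\mathrm{sgn}}$. By \cite[\S1.4]{CMO2}, $\GWF(X_{\mathrm{sgn}})=A_4+A_1$. Theorem \ref{thm:wf} and Lemma \ref{lem:list} determine the remaining entries below, where $C$ is the nontrivial class in $\bar A(A_4+A_1)$.
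\[
\begin{array}{c|c|c|c}
&\GWF&\CUWF&d_S(\CUWF)\\\hline
X_1&A_4+A_2&(A_4+A_2,1)&A_3+A_2+A_1\\
X_{\mathrm{sgn}}&A_4+A_1&(A_4+A_1,C)&A_3+A_2+A_1
\end{array}
\]
Thus $\CUWF(X_{\mathrm{sgn}})<\CUWF(X_1)=D(\OO^\vee_\psi,1)$. The representation $X_1$ belongs to the packet although its wavefront set is not minimal.

\end{document}
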